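\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\RR{{\mathbb R}}
\newcommand\NN{{\mathbb N}}
\newcommand\Sp{{\mathbb S}}
\newcommand\cO{{\mathcal O}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\eps{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Full regularity by finite differences]
{Boltzmann equation without angular cutoff:\\
Full regularity by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q20, 35B65, 35H10}
\keywords{Boltzmann equation, non-cutoff cross sections, hypoellipticity,
finite differences.}

\begin{abstract}
We give a short, self-contained proof of the theorem of Alexandre, Morimoto,
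Ukai, Xu and Yang that locally coercive solutions of the inhomogeneous
non-cutoff Boltzmann equation are smooth in all variables. It consists of an
energy estimate for one high order difference of the solution, and of one bound
for the collision operator, obtained from H\"older's inequality. No commutator
with the collision operator has to be estimated. The proof covers every
$\gamma>-3$, and it needs Lipschitz regularity only, in place of $H^5$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sect-1}

We return to the regularity theorem of Alexandre, Morimoto, Ukai, Xu and Yang
\cite[Theorem 1.1]{amuxy} for the inhomogeneous Boltzmann equation
\begin{equation}\label{boltz}
\partial_t f+v\cdot\nabla_x f=Q(f,f).
\end{equation}
The collision operator acts on the velocity $v\in\RR^3$ alone, by
\[
Q(g,h)(v)=\int_{\RR^3}\int_{\Sp^2}B\,\big\{g(v'_*)h(v')-g(v_*)h(v)\big\}
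\,d\sigma\,dv_*,
\]
with
\[
v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\sigma,\qquad
v'_*=\frac{v+v_*}{2}-\frac{|v-v_*|}{2}\sigma .
\]
Let $\theta$ be the angle between $v-v_*$ and $\sigma$. The cross section is
supported in $0\le\theta\le\pi/2$, where
\begin{equation}\label{kernel}
B=|v-v_*|^\gamma\,b(\cos\theta),\qquad
b(\cos\theta)\approx\theta^{-2-2s}\ \mbox{ as }\theta\to0+,
\end{equation}
and $b\ge0$ is integrable away from $\theta=0$. As usual, $Q(g,h)$ is the limit
in the sense of distributions of the integrals restricted to $\theta>\theta_0$,
as $\theta_0\to0$.

The angular singularity makes $Q(f,\cdot)$ a diffusion of order $2s$ in $v$
\cite{advw}, and the transport term carries the resulting regularity over to
$x$ \cite{bouchut}. Smoothness of solutions of \eqref{boltz} was proved along
these lines in \cite{amuxy0} for a regularized kinetic factor, and in
\cite{amuxy} for \eqref{kernel}. The latter proof uses a Fourier representation
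of $Q$, a generalized uncertainty principle, and estimates for the commutators
of $Q$ with weights, mollifiers and fractional derivatives. Chen and He
\cite{chen-he1,chen-he2} treated $\gamma+2s>-1$ on the torus, with a lower bound
on the mass in place of a coercivity assumption. They use a Littlewood--Paley
analysis of $Q$, a commutator estimate with weights, and differences of the
derivatives of $f$. More recently, Imbert and Silvestre \cite{is} derived
$C^\infty$ estimates from hydrodynamic bounds alone when $0\le\gamma+2s\le2$, by
means of kinetic Harnack and Schauder estimates. See also \cite{hst} for
irregular initial data, and \cite{clx,hjl} for Gevrey and analytic smoothing.

Put $W_\ell(v)=\la v\ra^\ell=(1+|v|^2)^{\ell/2}$. Whatever the underlying
variables, weights refer to $v$:
\[
\|g\|_{L^p_\ell}=\|W_\ell g\|_{L^p},\qquad
\|g\|_{H^m_\ell}=\|W_\ell g\|_{H^m}.
\]
For functions of $(t,x,v)$ we shall work in
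\[
X^m_\ell=L^2\big(\RR^4_{t,x};H^m_\ell(\RR^3_v)\big),\qquad m,\ell\in\RR .
\]
Given $0<T\le+\infty$ and an open set $\Omega\subset\RR^3_x$, we write
$\cO=\,]0,T[\,\times\Omega$. By a \emph{cutoff} we mean any real function
$\chi(t,x)\in C_0^\infty(\cO)$.

\begin{theo}\label{main}
Assume \eqref{kernel} with $0<s<1$ and $\gamma>-3$. Let $f$ be a real-valued
solution of \eqref{boltz} in $\cO\times\RR^3$, in the sense of distributions,
such that
\begin{equation}\label{lip}
\chi f,\ \nabla_{x,v}(\chi f)\in L^\infty_\ell(\RR^7)
\quad\mbox{for every cutoff $\chi$ and every $\ell\in\NN$.}
\end{equation}
Suppose that to each compact $K\subset\Omega$ and each $0<T_1<T_2<T$ there
correspond $\eta_0,C_0>0$ for which
\begin{equation}\label{coer}
-\big(Q(f,h),h\big)\ge\eta_0\|h\|^2_{X^s_{\gamma/2}}
-C_0\|h\|^2_{X^0_{\gamma/2+s}}
\end{equation}
whenever $h\in C_0^\infty(\RR^7)$ is supported in
$]T_1,T_2[\,\times K\times\RR^3$. Then
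\[
f\in C^\infty\big(]0,T[\,\times\Omega;\cS(\RR^3)\big).
\]
\end{theo}

\noindent{\bf Remark.}
{\it
1) This contains Theorem 1.1 of \cite{amuxy}. There it is assumed that
$\gamma>\max\{-3,-3/2-2s\}$ and that
$f\in L^\infty([0,T];H^5_\ell(\Omega\times\RR^3))$ for all $\ell$, which gives
\eqref{lip} because $H^5(\RR^6)\subset W^{1,\infty}(\RR^6)$. The coercivity
assumption made there implies \eqref{coer}, whether or not its $H^s$ norm is
read as including derivatives in $(t,x)$. As in \cite{amuxy}, $f$ need not be
small or non-negative.

2) The results of \cite{amuxy} on uniqueness, non-negativity and convergence to
equilibrium are not revisited here.
}
\smallskip

Let us explain where the simplification comes from. We never differentiate $f$
in the inductive step. We estimate instead a difference $u=\Delta^kf$ in
$(x,v)$, of step $\eps$ and of order $k$ at least twice the regularity already
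known. This has three consequences. First, $u$ is as regular as $f$, so it may
be used as a test function. Second, $Q$ commutes with translations, so
$\Delta^kQ(f,f)$ is given by an exact Leibniz formula. Third, each term of that
formula has a factor with at least $k/2$ differences, which carries all the
known regularity in $L^2$. The Lipschitz bound is enough for the other factor.
Thus we only need to bound $Q$ with one argument in $L^2$ and the other in
$L^\infty$, and we can afford to lose weights and a fraction of a derivative.
Such a bound follows from H\"older's inequality in $v_*$ at fixed relative
velocity. Lost weights are recovered by interpolation, so none has to be
commuted with $Q$.

Several ingredients are borrowed. The alternation of an energy estimate in $v$
with a transport estimate is the scheme of \cite{amuxy0,amuxy,cdh,chen-he2}.
Differences were used to avoid commutators by Chen, Desvillettes and He
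\cite{cdh} for the Landau equation, and then in \cite{chen-he2}, which is the
closest earlier work; increments also drive the iteration in \cite{is}.
Measuring smoothness by higher differences is classical in the theory of
Nikol'skii--Besov spaces, and trading moments for weights by interpolation is
standard in kinetic theory. The splitting of a collision into a radial and a
spherical displacement is due to He \cite{he}, and our radial rescaling is that
of the cancellation lemma of \cite{advw}. Lemma \ref{transport} is an estimate
of Bouchut's type \cite{bouchut}, which we prove by the multiplier method of
Jabin, Lin and Tadmor \cite{jlt}; see also \cite{al,zhu}. No result of these
papers is used without proof.

Section \ref{sect-2} contains the bound for $Q$ and its consequences. Theorem
\ref{main} is proved in Section \ref{sect-3}.

\smallskip
{\bf Notations:} We write $A\lesssim A'$ for $A\le CA'$, and $(\cdot,\cdot)$ for
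the $L^2$ product and the dualities extending it. We set
\[
\cT=\partial_t+v\cdot\nabla_x,\qquad
\|h\|_{V^q_\ell}=\|h\|_{L^q_\ell}+\|\nabla_vh\|_{L^q_\ell},\qquad
a=\frac{1+s}{2}\in\,]s,1[\,.
\]
A hat denotes the unitary Fourier transform in $(x,v)$, with dual variable
$\zeta=(\xi,\eta)$.

\section{Estimates for the collision operator}\label{sect-2}

\subsection{Upper bound}
In this subsection all functions depend on $v\in\RR^3$ only.

\begin{prop}\label{upper}
Let $0<s<1$, $\gamma>-3$, $\ell\in\RR$ and $N=\gamma+2|\ell|+6$. For
$(p,q)=(\infty,2)$ and for $(p,q)=(2,\infty)$, the limit defining $Q(g,h)$
exists in $H^{-s}_\ell$ whenever $g\in L^p_N$ and $h\in V^q_N$, and
\begin{equation}\label{Qbound}
\|Q(g,h)\|_{H^{-s}_\ell}\lesssim
\|g\|_{L^p_N}\,\|h\|^{1-a}_{L^q_N}\,\|h\|^{a}_{V^q_N}.
\end{equation}
\end{prop}

We test $Q(g,h)$ against $u=W_\ell\varphi$, where $\varphi\in C_0^\infty(\RR^3)$
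and $\|\varphi\|_{H^s}=1$. Put
\[
n=\gamma+|\ell|+6,\qquad A=\|h\|^{1-a}_{L^q_n}\|h\|^a_{V^q_n},\qquad
h_w=h(\cdot+w),\quad u_w=u(\cdot+w).
\]
The estimates for translates that we need are collected in the next lemma.

\begin{lemm}\label{shift}
Let $r>0$, and let the segment $[w,w']$ lie in the shell $r/2\le|\cdot|\le2r$.
Then, uniformly in $r,w,w'$,
\begin{align}
\|h_w\|_{L^q_{-n}}&\lesssim\la r\ra^{-n}A, &
\|h_w-h_{w'}\|_{L^q_{-n}}&\lesssim\la r\ra^{-n}|w-w'|^aA,\label{shift-h}\\
\|u_w\|_{L^2_{-|\ell|}}&\lesssim\la r\ra^{|\ell|}, &
\|u_w-u_{w'}\|_{L^2_{-|\ell|}}&\lesssim\la r\ra^{|\ell|}|w-w'|^s.\label{shift-u}
\end{align}
\end{lemm}

\begin{proof}
For $w$ in the shell we have $\la r\ra\lesssim\la v\ra\la v+w\ra$. Hence
$\|h_w\|_{L^q_{-n}}\lesssim\la r\ra^{-n}\|h\|_{L^q_n}$, and likewise for
$\nabla h$. Integrating $\nabla h$ along the segment, we get
\[
\|h_w-h_{w'}\|_{L^q_{-n}}\lesssim\la r\ra^{-n}
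\min\big\{\|h\|_{L^q_n},\,|w-w'|\,\|\nabla h\|_{L^q_n}\big\},
\]
and \eqref{shift-h} follows.

Next, $W_\ell(v+w)+|\nabla W_\ell(v+w)|\lesssim\la r\ra^{|\ell|}\la v\ra^{|\ell|}$
for $w$ in the shell. This gives the first bound of \eqref{shift-u}, and also
\[
\la v\ra^{-|\ell|}|u_w-u_{w'}|\lesssim\la r\ra^{|\ell|}
\big(|\varphi_w-\varphi_{w'}|+\min\{1,|w-w'|\}\,|\varphi_{w'}|\big).
\]
It remains to note that
$\|\varphi_w-\varphi_{w'}\|_{L^2}\le2|w-w'|^s$ by Plancherel's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
For the kernel restricted to $\theta>\theta_0$, exchanging pre- and
post-collisional velocities gives the usual weak form
\[
\iiint_{\theta>\theta_0}B\,g(v_*)h(v)\big\{u(v')-u(v)\big\}\,d\sigma\,dv\,dv_*.
\]
Write $v=v_*+r\omega$ with $\omega\in\Sp^2$. Then
\[
v'=v_*+cr\omega',\qquad c=\cos\frac\theta2\in\Big[\frac1{\sqrt2},1\Big],\qquad
\omega'=\frac{\omega+\sigma}{|\omega+\sigma|},\qquad \omega\cdot\omega'=c.
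\]
For fixed $\theta$, the pair $(\omega,\omega')$ is distributed according to the
rotation invariant probability measure $\nu$ on
$\{(\omega,\omega')\in\Sp^2\times\Sp^2:\omega\cdot\omega'=c\}$. Rotations act
transitively on this set, so $\nu$ is unique, and therefore symmetric in
$\omega$ and $\omega'$. The weak form now reads
$8\pi^2\int_{\theta_0}^{\pi/2}b(\cos\theta)\sin\theta\;I_\theta\,d\theta$, where
\begin{equation}\label{Itheta}
I_\theta=\int_0^\infty r^{\gamma+2}\int\!\!\int_{\RR^3}
g\,h_{r\omega}\big(u_{cr\omega'}-u_{r\omega}\big)\,dv_*\,d\nu\,dr .
\end{equation}
Since $1/p+1/q=1/2$ and $N=n+|\ell|$, H\"older's inequality gives
\begin{equation}\label{holder}
\int_{\RR^3}|g\,H\,U|\,dv_*\le
\|g\|_{L^p_N}\|H\|_{L^q_{-n}}\|U\|_{L^2_{-|\ell|}}
\end{equation}
for any functions $H,U$. Moreover, by $\gamma>-3$ and the choice of $n$,
\begin{equation}\label{radial}
\int_0^\infty r^{\gamma+2}\la r\ra^{2+|\ell|-n}\,dr<\infty .
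\end{equation}
With Lemma \ref{shift}, this shows that the gain and loss parts of
\eqref{Itheta} converge absolutely, which justifies the manipulations that
follow.

Replace $r$ by $r/c$ in the gain part, then add and subtract
$h_{r\omega}u_{r\omega'}$. The symmetry of $\nu$ gives
\[
\int h_{r\omega}(u_{r\omega'}-u_{r\omega})\,d\nu
=-\frac12\int(h_{r\omega'}-h_{r\omega})(u_{r\omega'}-u_{r\omega})\,d\nu .
\]
Thus $I_\theta=\int_0^\infty r^{\gamma+2}\iint g\,J\,dv_*\,d\nu\,dr$, with
\[
J=(c^{-3-\gamma}-1)\,h_{r\omega/c}\,u_{r\omega'}
+(h_{r\omega/c}-h_{r\omega})\,u_{r\omega'}
-\frac12(h_{r\omega'}-h_{r\omega})(u_{r\omega'}-u_{r\omega}).
\]
We have $|c^{-3-\gamma}-1|\lesssim\theta^2$. The segments $[r\omega,r\omega/c]$
and $[r\omega,r\omega']$ lie in the shell of Lemma \ref{shift}, and their
lengths are $O(r\theta^2)$ and $O(r\theta)$. Applying \eqref{holder} and that
lemma to the three terms of $J$, we find
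\[
\int|g\,J|\,dv_*\lesssim\|g\|_{L^p_N}A\,\la r\ra^{|\ell|-n}
\big(\theta^2+(r\theta^2)^a+(r\theta)^{a+s}\big)
\lesssim\|g\|_{L^p_N}A\,\la r\ra^{2+|\ell|-n}\theta^{a+s}.
\]
By \eqref{radial}, $|I_\theta|\lesssim\|g\|_{L^p_N}A\,\theta^{a+s}$. Finally,
$\theta^{a+s}b(\cos\theta)\sin\theta$ is integrable on $]0,\pi/2]$ because
$a>s$. Taking the supremum over $\varphi$, we obtain both the convergence as
$\theta_0\to0$ and \eqref{Qbound}.
\end{proof}

\subsection{Translations and coercivity}
We now let $g$ and $h$ depend on $(t,x)$ as well. By H\"older's inequality in
these variables, \eqref{Qbound} yields
\begin{equation}\label{Q7}
\|Q(g,h)\|_{X^{-s}_\ell}\lesssim
\|g\|_{L^p_N(\RR^7)}\,\|h\|^{1-a}_{L^q_N(\RR^7)}\,\|h\|^{a}_{V^q_N(\RR^7)},
\end{equation}
and the same bound on $\RR^6_{x,v}$ at a fixed time.

For $z=(y,w)\in\RR^6$, define
\[
\tau G(t,x,v)=G(t,x+y,v+w),\qquad \Delta=\tau-1 .
\]
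Formula \eqref{Itheta} shows that $\tau Q(g,h)=Q(\tau g,\tau h)$. Hence
$\Delta Q(g,h)=Q(g,\Delta h)+Q(\Delta g,\tau h)$ and, by induction,
\begin{equation}\label{leibniz}
\Delta^kQ(g,h)=\sum_{j=0}^k\binom kj\,
Q\big(\Delta^jg,\tau^j\Delta^{k-j}h\big).
\end{equation}

\begin{coro}\label{smoothQ}
Let $Y=\bigcap_{m,\ell\in\NN}H^m_\ell(\RR^6_{x,v})$. Then $Q$ is a continuous
bilinear map from $Y\times Y$ to $Y$.
\end{coro}

\begin{proof}
Passing to the limit in difference quotients, we obtain
\[
\partial^\alpha Q(g,h)=\sum_{\beta\le\alpha}\binom\alpha\beta
Q(\partial^\beta g,\partial^{\alpha-\beta}h),\qquad\alpha\in\NN^6 .
\]
By Proposition \ref{upper} and the Sobolev embedding, each
$G=W_\ell\partial^\alpha Q(g,h)$ is bounded in
$L^2_xH^{-s}_v\subset H^{-1}(\RR^6)$ by a product of seminorms of $g$ and $h$ in
$Y$. So is $\nabla G=W_\ell\nabla\partial^\alpha Q(g,h)+(\nabla W_\ell/W_\ell)G$.
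We conclude with $\|G\|_{L^2}\lesssim\|G\|_{H^{-1}}+\|\nabla G\|_{H^{-1}}$.
\end{proof}

\begin{coro}\label{coer-ext}
Assume \eqref{lip} and \eqref{coer}, and let $L\subset\cO$ be compact. Then
\eqref{coer} holds, with constants depending only on $f$ and $L$, for all
$h\in\bigcap_\ell X^1_\ell$ supported in $L\times\RR^3$.
\end{coro}

\begin{proof}
Choose $T_1,T_2,K$ so that $L$ is interior to $]T_1,T_2[\,\times K$. After
truncation in $v$ and mollification, $h$ is a limit in every $X^1_\ell$ of
functions allowed in \eqref{coer}. Both sides of \eqref{coer} pass to the limit,
by \eqref{lip} and \eqref{Q7} with $(p,q)=(\infty,2)$.
\end{proof}

\section{Smoothness of solutions}\label{sect-3}

From now on $f$ satisfies the hypotheses of Theorem \ref{main}. Because cutoffs
have compact support, \eqref{lip} implies
\begin{equation}\label{moments}
\chi f,\ \nabla_{x,v}(\chi f)\in X^0_\ell
\quad\mbox{for every cutoff $\chi$ and every $\ell$.}
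\end{equation}
For real $M\ge1$, consider the unweighted property
\begin{equation*}
\chi f\in L^2\big(\RR_t;H^M(\RR^6_{x,v})\big)
\quad\mbox{for every cutoff $\chi$.}\tag{$P_M$}
\end{equation*}
By \eqref{moments}, $(P_1)$ holds. The main step is a gain which does not depend
on $M$.

\begin{prop}\label{gain}
Let $\delta=s(1-s)/32$. For every $M\ge1$, $(P_M)$ implies $(P_{M+\delta})$.
\end{prop}

The proof takes up the next three subsections. Assume $(P_M)$ and set
\[
m=M-\delta/2,\qquad k=2\lceil M\rceil,\qquad \eps=|z|\in\,]0,1].
\]
Fix a cutoff $\chi$, and a second cutoff $\tilde\chi$ equal to $1$ near the
support of $\chi$. Put
\[
F=\chi f,\qquad\tilde F=\tilde\chi f,\qquad u=\Delta^kF .
\]
We take $\eps$ so small that $\tilde\chi=1$ on the support of $u$. Constants may
depend on $f$, $M$, the cutoffs and the weights, but never on $z$. Note that
$\tau$ is bounded on each $L^p_\ell$ and $V^p_\ell$, uniformly for $|z|\le1$.

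\subsection{Equation for the differences}
We first express $(P_M)$ in terms of differences, with arbitrary weights.

\begin{lemm}\label{diff}
Let $G$ be the product of $f$ with any cutoff. For all integers $j\ge k/2$ and
all $\ell\in\RR$,
\[
D_\ell:=\|\Delta^jG\|_{X^0_\ell}+\eps\,\|\nabla_{x,v}\Delta^jG\|_{X^0_\ell}
\lesssim\eps^m .
\]
\end{lemm}

\begin{proof}
We have $|e^{iz\cdot\zeta}-1|^j\lesssim(\eps|\zeta|)^\mu$ for $0\le\mu\le j$.
Taking $\mu=M$ and $\mu=M-1$, we get $D_0\lesssim\eps^M$ from $(P_M)$. Also
$D_\ell\lesssim1$ for every $\ell$, by \eqref{moments}. With $\vartheta=m/M<1$,
H\"older's inequality gives
$D_\ell\lesssim D_0^{\vartheta}D_{\ell/(1-\vartheta)}^{1-\vartheta}
\lesssim\eps^m$.
\end{proof}

Multiplying \eqref{boltz} by $\chi$ gives
\begin{equation}\label{local}
\cT F=Q(\tilde F,F)+E,\qquad E=(\partial_t\chi)f+v\cdot(\nabla_x\chi)f .
\end{equation}
An induction on $k$ shows that, for any function $G$,
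\begin{equation}\label{vdiff}
\Delta^k(v_iG)=v_i\Delta^kG+k\,w_i\,\tau\Delta^{k-1}G,\qquad i=1,2,3.
\end{equation}
Applying $\Delta^k$ to \eqref{local}, and using \eqref{leibniz} and
\eqref{vdiff}, we obtain
\begin{equation}\label{equ}
\cT u=Q(\tilde F,u)+R,
\end{equation}
where
\[
R=\sum_{j=1}^k\binom kj Q\big(\Delta^j\tilde F,\tau^j\Delta^{k-j}F\big)
+\Delta^kE-k\,w\cdot\nabla_x\tau\Delta^{k-1}F .
\]

\begin{lemm}\label{rest}
For every $\ell\in\RR$,
\[
\|R\|_{X^{-s}_\ell}\lesssim\eps^m,\qquad
\|\cT u\|_{X^{-s}_\ell}\lesssim\eps^{m-a}.
\]
\end{lemm}

\begin{proof}
Since $k-1\ge k/2$, the last two terms of $R$ are $O(\eps^m)$ in
$X^0_\ell\subset X^{-s}_\ell$, by Lemma \ref{diff} and \eqref{vdiff}. For the
sum we use \eqref{Q7}, bounding the two factors involving $h$ by
$\|h\|_{V^q_N}$.

If $1\le j\le k/2$, take $(p,q)=(\infty,2)$. By \eqref{lip} and Lemma
\ref{diff} respectively,
\[
\|\Delta^j\tilde F\|_{L^\infty_N}\lesssim\eps,\qquad
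\|\tau^j\Delta^{k-j}F\|_{V^2_N}\lesssim\eps^{m-1}.
\]
If $k/2<j\le k$, take $(p,q)=(2,\infty)$. By Lemma \ref{diff} and \eqref{lip}
respectively,
\[
\|\Delta^j\tilde F\|_{L^2_N}\lesssim\eps^m,\qquad
\|\tau^j\Delta^{k-j}F\|_{V^\infty_N}\lesssim1 .
\]
In both cases the product is $O(\eps^m)$, which proves the first bound. The
second follows from \eqref{equ}, because \eqref{Q7} and Lemma \ref{diff} give
\[
\|Q(\tilde F,u)\|_{X^{-s}_\ell}\lesssim
\|u\|_{L^2_N}^{1-a}\|u\|_{V^2_N}^a\lesssim\eps^{m-a}.\qedhere
\]
\end{proof}

\subsection{Gain in the velocity variable}
Call a real function $g$ \emph{admissible} if $g,\nabla_{x,v}g\in X^0_1$ and
$\cT g\in X^{-s}_0$. For such a function there are $g_i\in C_0^\infty(\RR^7)$
with
\begin{equation}\label{dense}
g_i\to g\ \mbox{ in }X^s_0,\qquad \cT g_i\to\cT g\ \mbox{ in }X^{-s}_0 .
\end{equation}
Indeed, mollification in $t$ commutes with $\cT$ and reduces matters to
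$g\in H^1_1(\RR^7)$. In that space $C_0^\infty$ is dense, and $\cT$ maps it
continuously to $L^2$. It follows from \eqref{dense} that $(\cT g,g)=0$.

By Lemmas \ref{diff} and \ref{rest}, $W_\ell u$ is admissible for every $\ell$,
since $W_\ell$ commutes with $\cT$.

\begin{lemm}\label{velocity}
We have $\|u\|_{X^s_{\gamma/2}}\lesssim\eps^m$.
\end{lemm}

\begin{proof}
Pair \eqref{equ} with $u$. As $(\cT u,u)=0$ and $Q(\tilde F,u)=Q(f,u)$, we get
$-(Q(f,u),u)=(R,u)$. Corollary \ref{coer-ext}, with $L$ the support of
$\tilde\chi$, then gives
\[
\eta_0\|u\|^2_{X^s_{\gamma/2}}\le C_0\|u\|^2_{X^0_{\gamma/2+s}}
+\|R\|_{X^{-s}_{-\gamma/2}}\|u\|_{X^s_{\gamma/2}}
\lesssim\eps^{2m}+\eps^m\|u\|_{X^s_{\gamma/2}}.
\]
The norm on the left is finite by \eqref{moments}, and the lemma follows.
\end{proof}

\subsection{Gain in the space variable}
The next lemma turns the bound in $v$ into a bound for one more difference, in
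any direction of $\RR^6$.

\begin{lemm}\label{transport}
For every admissible $g$ and every $\rho\ge1$,
\[
\|\Delta g\|^2_{L^2}\lesssim
\eps\rho^2\,\|\cT g\|_{X^{-s}_0}\|g\|_{X^s_0}
+\big(\eps\rho^2+\rho^{-2s}\big)\|g\|^2_{X^s_0},
\]
with an absolute constant.
\end{lemm}

\begin{proof}
By \eqref{dense} we may assume $g\in C_0^\infty(\RR^7)$. Then
$\widehat{\cT g}=(\partial_t-\xi\cdot\nabla_\eta)\hat g$. For $\xi\ne0$, the
symbol $\psi=\arctan(\xi\cdot\eta/|\xi|)$ satisfies
\[
|\psi|\le\frac\pi2,\qquad
\xi\cdot\nabla_\eta\psi=\frac{|\xi|}{1+(\xi\cdot\eta)^2/|\xi|^2}
\ge\frac{|\xi|}{\la\eta\ra^2}.
\]
Integrating by parts in $t$ and $\eta$, we find
\begin{equation}\label{mult}
\int\frac{|\xi|}{\la\eta\ra^{2}}|\hat g|^2\,dt\,d\zeta
\le2\,{\rm Re}\int\psi\;\widehat{\cT g}\;\overline{\hat g}\,dt\,d\zeta
\le\pi\|\cT g\|_{X^{-s}_0}\|g\|_{X^s_0}.
\end{equation}
Now $|e^{iz\cdot\zeta}-1|^2\le\min\{2\eps(|\xi|+|\eta|),4\}$. Using the first
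bound when $\la\eta\ra\le\rho$, and the second when $\la\eta\ra>\rho$, we get
\[
|e^{iz\cdot\zeta}-1|^2\le
2\eps\rho^2\Big(\frac{|\xi|}{\la\eta\ra^2}+1\Big)+4\rho^{-2s}\la\eta\ra^{2s}.
\]
Multiply by $|\hat g|^2$, integrate, and apply \eqref{mult}.
\end{proof}

\begin{proof}[Completion of the proof of Proposition \ref{gain}]
Apply Lemma \ref{transport} to $g=W_{\gamma/2}u$, with $\rho=\eps^{-(1-s)/8}$.
By Lemmas \ref{rest} and \ref{velocity},
\[
\|\Delta g\|^2_{L^2}\lesssim\eps^{2m}\big(\eps^{1-a}\rho^2+\rho^{-2s}\big)
=\eps^{2m}\big(\eps^{(1-s)/4}+\eps^{s(1-s)/4}\big)\lesssim\eps^{2m+8\delta}.
\]
We have $W_{\gamma/2}\Delta u=\Delta g-(\Delta W_{\gamma/2})\,\tau u$ and
$|\Delta W_{\gamma/2}|\lesssim\eps W_{\gamma/2}$. Together with Lemma
\ref{diff}, this gives $\|\Delta u\|_{X^0_{\gamma/2}}\lesssim\eps^{m+4\delta}$.
The same lemma gives $\|\Delta u\|_{X^0_{-\gamma/2}}\lesssim\eps^m$. By the
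Cauchy--Schwarz inequality,
\begin{equation}\label{final}
\|\Delta^{k+1}F\|_{L^2}^2\le
\|\Delta u\|_{X^0_{\gamma/2}}\|\Delta u\|_{X^0_{-\gamma/2}}
\lesssim|z|^{2m+4\delta}=|z|^{2M+3\delta}
\end{equation}
for all small $z$.

The mean of $|e^{iz\cdot\zeta}-1|^{2k+2}$ over the ball $|z|\le2^{-j}$ is a
continuous positive function of $2^{-j}|\zeta|>0$. It is therefore bounded below
when $2^j\le|\zeta|\le2^{j+1}$, uniformly in $j$. Averaging \eqref{final} over
this ball, we obtain for large $j$
\[
\int_\RR\int_{2^j\le|\zeta|\le2^{j+1}}|\zeta|^{2(M+\delta)}|\hat F|^2
\,d\zeta\,dt\lesssim2^{-j\delta}.
\]
Summing over $j$ gives $F\in L^2(\RR;H^{M+\delta}(\RR^6))$. The cutoff $\chi$
was arbitrary, so $(P_{M+\delta})$ holds.
\end{proof}

\subsection{Regularity in all variables}

\begin{proof}[Proof of Theorem \ref{main}]
Starting from $(P_1)$, Proposition \ref{gain} gives $(P_M)$ for all $M$. Let
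$F=\chi f$ for any cutoff $\chi$. For $\alpha\in\NN^6$ and $\ell\in\NN$, we move
$\partial^\alpha$ by parts in
$\int W_{2\ell}\,\partial^\alpha F\,\partial^\alpha F$, after inserting a smooth
truncation in $v$ which is then removed. This yields
\[
\|\partial^\alpha F\|^2_{X^0_\ell}\lesssim
\|F\|_{X^0_{2\ell}}\|F\|_{L^2(\RR;H^{2|\alpha|}(\RR^6))}<\infty .
\]
So $\chi f\in L^2(\RR;H^M_\ell(\RR^6))$ for all $M$, $\ell$ and $\chi$.

It remains to treat the time variable. Write \eqref{local} as
\begin{equation}\label{time}
\partial_tF=-v\cdot\nabla_xF+Q(\tilde F,F)+E .
\end{equation}
By Corollary \ref{smoothQ} and the Cauchy--Schwarz inequality in $t$, the right
hand side belongs to $L^1(\RR;H^M_\ell(\RR^6))$ for all $M$ and $\ell$. Hence,
after modification on a null set, $\chi f\in C^0(\RR;Y)$ for every cutoff. If
$\chi f\in C^j(\RR;Y)$ for every cutoff, then Corollary \ref{smoothQ} shows that
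the right hand side of \eqref{time} is in $C^j(\RR;Y)$, so that
$F\in C^{j+1}(\RR;Y)$. Thus $\chi f\in C^\infty(\RR;Y)$ for every $\chi$, and
the Sobolev embedding theorem gives
$f\in C^\infty(]0,T[\,\times\Omega;\cS(\RR^3))$.
\end{proof}

\end{document}
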